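\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fd}{\stackrel{\mathrm{f.d.}}{\Rightarrow}}
\newcommand{\dto}{\stackrel{\mathrm{d}}{\to}}

\title{Limit theorems for renewal shot noise processes via a first moment inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the shot noise process generated by a deterministic response function $h$ and a zero-delayed renewal process. Iksanov, Marynych and Meiners determined the limits of the finite-dimensional distributions of $(X(ut))_{u>0}$, as $t\to\infty$, in four regimes. We give short proofs of all four theorems. The two that involve centering are derived from one $\mathcal L^1$ inequality. To obtain it, we write a centered sum over a stationary renewal process as a martingale plus the difference of two nonnegative random variables with equal means. Neither coupling, nor smoothing of $h$, nor convergence in the Skorokhod space is used. The argument also shows that the differentiability assumptions in the theorem with centering and without scaling can be dropped.
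\end{abstract}

\tableofcontents

\section{Introduction}

This paper revisits the four limit theorems for renewal shot noise processes proved by Iksanov, Marynych and Meiners \cite{IMM}, which complement the results of \cite{Iks} on increasing response functions. Two of the four have since been approached in other ways. Convergence to stationarity without centering is treated by point process methods in \cite{IMM2,Mar}, and the infinite mean case in \cite{IKMS}. The remaining two theorems require centering, and their proofs make up most of \cite{IMM}. Later work with centering includes \cite{VM}, on stationary limits when the variance is finite, and \cite{IKM}, on a boundary case.

Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ positive random variables with distribution $F$, tail $\overline F(t):=\Prob\{\xi>t\}$ and mean $\mu\in(0,\infty]$. Put $S_0:=0$, $S_k:=\xi_1+\ldots+\xi_k$,
\[
N:=\sum_{k\ge0}\delta_{S_k},\qquad U:=\E N,\qquad N(t):=N([0,t]),\qquad U(t):=U([0,t]).
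\]
All response functions are real, measurable and locally bounded on $\R_+=[0,\infty)$, and are extended by zero to $(-\infty,0)$. For such a function $f$ let
\[
X_f(t):=\sum_{k\ge0}f(t-S_k)
\quad\text{and, if }\mu<\infty,\quad
\Delta_f(t):=X_f(t)-\frac1\mu\int_0^tf(y)\dd y .
\]
The object of study is $X:=X_h$ for a given response function $h$. Monotonicity is always meant in the weak sense.

In \cite{IMM} the two theorems with centering are proved separately. The one without scaling uses a coupling and, when $\Var\xi=\infty$, a second order Taylor expansion of $h$, which forces smoothness assumptions. The one with scaling uses a smoothing of $h$, a coupling, a functional limit theorem in the $M_1$ topology, and the asymptotics of $\E|N(t)-t/\mu|$.

We replace these tools by a bound on $\sup_t\E|\Delta_f(t)|$ for decreasing $f\ge0$ (Proposition \ref{prop:key}). The idea is to compare $\int f$ with its upper Riemann sum over the partition formed by the points of a stationary renewal process. This sum differs from $\mu$ times the sum of the values of $f$ by a martingale. The error of the Riemann sum has a fixed sign, so only its expectation is needed, and that can be computed exactly. With the bound at hand, it is enough to treat compactly supported response functions and step functions.

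Several ingredients have predecessors. The unweighted version of the martingale is the one behind Wald's identity; its use in renewal theory is developed in \cite{DM}. A series with deterministic weights, truncated at the same level as ours, appears in \cite{IMM}. So do the time reversal, the regeneration argument for asymptotic independence, and the variance computation for case (C1) below. Zero-delayed and stationary shot noise are compared by a shift in \cite{IKM}. Reduction to compact support is the method of \cite{IMM2,Mar}. In the infinite mean case we use the Dynkin--Lamperti theorem as in \cite{IKMS}, and we handle moments by Kac's classical recursion \cite{FP}. The main contribution here is the inequality and its use in both theorems with centering.

\section{Main results}

Theorems \ref{thm:dri}--\ref{thm:infinite} contain Theorems 2.1, 2.4, 2.7 and 2.10 of the arXiv version of \cite{IMM}, in this order. We write $\fd$ for weak convergence, as $t\to\infty$, of the finite-dimensional distributions of processes indexed by $u>0$. We call $F$ non-lattice if it is not concentrated on $d\mathbb Z$ for any $d>0$. As is customary, slowly varying functions are taken to be bounded away from $0$ and $\infty$ on bounded sets.

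If $\mu<\infty$, let $S_0^*$ be independent of $(\xi_k)_{k\ge1}$ with density $\mu^{-1}\overline F$ on $\R_+$, and put $S_k^*:=S_0^*+S_k$. Define
\[
Z_t(f):=\sum_{k\ge0}f(S_k^*)\1_{\{S_k^*\le t\}}-\frac1\mu\int_0^tf(y)\dd y,
\qquad Z(f):=\lim_{t\to\infty}Z_t(f),
\]
the latter whenever the limit exists and is finite a.s.

\subsection{Limit theorems without scaling}

Recall that $h$ is directly Riemann integrable (d.R.i.) if and only if it is a.e.\ continuous and $\sum_{j\ge0}\sup_{[j,j+1)}|h|<\infty$.

\begin{Theorem}\label{thm:dri}
Suppose that $F$ is non-lattice and $h$ is d.R.i.
\begin{itemize}
\item[(a)] For $\mu<\infty$, the series $X^*:=\sum_{k\ge0}h(S_k^*)$ converges a.s.\ and $X(ut)\fd X^*(u)$, where the $X^*(u)$, $u>0$, are independent copies of $X^*$.
\item[(b)] For $\mu=\infty$, $X(t)\to0$ in $\mathcal L^1$ and hence in probability.
\end{itemize}
\end{Theorem}

For $x,\lambda\ge0$ put
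\[
\psi(x):=x\wedge x^2,\qquad \Psi(\lambda):=\E\psi(\lambda\xi).
\]

\begin{Theorem}\label{thm:centered}
Suppose that $F$ is non-lattice, $\mu<\infty$, and $h$ is a.e.\ continuous and eventually decreasing. Assume that, for some $b\ge0$,
\begin{equation}\label{eq:cond}
h\ge0\text{ on }[b,\infty)\qquad\text{and}\qquad\int_b^\infty\Psi(h(y))\dd y<\infty .
\end{equation}
Then $X_\circ^*:=Z(h)$ exists as an a.s.\ limit, and
\begin{equation}\label{eq:centered}
X(ut)-\frac1\mu\int_0^{ut}h(y)\dd y~\fd~X_\circ^*(u),
\end{equation}
where the $X_\circ^*(u)$, $u>0$, are independent copies of $X_\circ^*$. The centering may be replaced by $\E X(ut)$. Each of the following conditions implies \eqref{eq:cond}.
\begin{itemize}
\item[(C1)] $\Var\xi<\infty$ and $\int_0^\infty h(y)^2\dd y<\infty$.
\item[(C2)] $\E\xi^r<\infty$ for some $r\in(1,2)$ and, for some $b$, $h>0$ on $[b,\infty)$ and $\int_b^\infty h(y)^r\dd y<\infty$.
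\item[(C3)] $\overline F(x)\sim x^{-\alpha}\ell(x)$ with $\alpha\in(1,2)$ and $\ell$ slowly varying and, for some $b$, $h>0$ on $[b,\infty)$ and $\int_b^\infty h(y)^\alpha\ell(1/h(y))\dd y<\infty$.
\end{itemize}
Under (C1), $Z_t(h)\to X^*_\circ$ also in $\mathcal L^2$.
\end{Theorem}

\begin{Rem}
In cases (C2) and (C3), \cite{IMM} additionally requires $h$ to be eventually convex and twice differentiable, with a bound on $h''$. In case (C3) the limit $X_\circ^*$ is obtained there in probability only.
\end{Rem}

\subsection{Limit theorems with scaling}

Here $h$ is regularly varying, that is,
\begin{equation}\label{eq:rv}
h(t)\sim t^{-\beta}\ell_h(t)\quad\text{as }t\to\infty
\end{equation}
with $\beta\ge0$ and $\ell_h$ slowly varying. For finite $\mu$ there are three cases.
\begin{itemize}
\item[(A1)] $\sigma^2:=\Var\xi\in(0,\infty)$. Put $\alpha:=2$, $\ell:\equiv\sigma^2$ and $c(t):=\sigma\sqrt t$.
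\item[(A2)] $\Var\xi=\infty$ and $\E[\xi^2\1_{\{\xi\le t\}}]\sim\ell(t)$ with $\ell$ slowly varying. Put $\alpha:=2$.
\item[(A3)] $\overline F(t)\sim t^{-\alpha}\ell(t)$ with $\alpha\in(1,2)$ and $\ell$ slowly varying.
\end{itemize}
In (A2) and (A3), $c$ is a positive continuous function with $t\ell(c(t))/c(t)^\alpha\to1$. In all three cases put $g(t):=\mu^{-1-1/\alpha}c(t)$. Let $W_2$ be a standard Brownian motion. For $\alpha\in(1,2)$, let $W_\alpha$ be the stable L\'evy process with
\[
\log\E e^{\mathrm izW_\alpha(1)}=-|z|^\alpha\Gamma(1-\alpha)\big(\cos(\pi\alpha/2)+\mathrm i\sin(\pi\alpha/2)\operatorname{sign}z\big).
\]
As in \cite{IMM}, for $0\le\beta<1/\alpha$ the integral $\int_{[0,u]}(u-y)^{-\beta}\dd W_\alpha(y)$ is defined to be
\begin{equation}\label{eq:Y}
Y(u):=u^{-\beta}W_\alpha(u)+\beta\int_0^u\big(W_\alpha(u)-W_\alpha(u-x)\big)x^{-\beta-1}\dd x .
\end{equation}
The last integral converges absolutely a.s., since
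\begin{equation}\label{eq:Winc}
\E|W_\alpha(y)-W_\alpha(x)|=|y-x|^{1/\alpha}\,\E|W_\alpha(1)| .
\end{equation}
For $\beta=0$ we read \eqref{eq:Y} as $Y=W_\alpha$.

\begin{Theorem}\label{thm:finite}
Assume (A1), (A2) or (A3). If $h$ is eventually decreasing and satisfies \eqref{eq:rv} with $0\le\beta<1/\alpha$, then
\[
\frac{X(ut)-\mu^{-1}\int_0^{ut}h(y)\dd y}{g(t)h(t)}~\fd~Y(u).
\]
\end{Theorem}

For infinite $\mu$ the assumption is
\begin{itemize}
\item[(A4)] $\overline F(t)\sim t^{-\alpha}\ell(t)$ with $\alpha\in(0,1)$ and $\ell$ slowly varying.
\end{itemize}
In this case put $g(t):=1/\overline F(t)$. Let $D_\alpha$ be the subordinator with $\E e^{-zD_\alpha(s)}=\exp(-s\Gamma(1-\alpha)z^\alpha)$, and set
\[
W_\alpha(u):=\inf\{s\ge0:D_\alpha(s)>u\},\qquad Y(u):=\int_{[0,u]}(u-y)^{-\beta}\dd W_\alpha(y),
\]
the integral being taken pathwise.

\begin{Theorem}\label{thm:infinite}
Assume (A4), and \eqref{eq:rv} with $0\le\beta\le\alpha$. If $\beta=\alpha$, assume further that $h/\overline F$ is asymptotically equivalent to a positive increasing function, possibly a constant. Then
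\[
\frac{\overline F(t)}{h(t)}X(ut)~\fd~Y(u).
\]
Moreover, for $u>0$ and $k\in\N$, the $k$th moment of the left-hand side converges to
\begin{equation}\label{eq:moments}
\E Y(u)^k=u^{k(\alpha-\beta)}\frac{k!}{\Gamma(1-\alpha)^k}\prod_{j=1}^k\frac{\Gamma(1-\beta+(j-1)(\alpha-\beta))}{\Gamma(1+j(\alpha-\beta))}.
\end{equation}
\end{Theorem}

\section{Preliminaries}

\subsection{Stationary renewal processes}

Nothing in this subsection requires $F$ to be non-lattice. Write $|J|$ for the length of an interval $J$. For bounded $J$ and $t\ge0$,
\begin{equation}\label{eq:U}
U(J)\le U(|J|),\qquad\int_{[0,t]}\overline F(t-y)\,U(\mathrm dy)=1 .
\end{equation}
The inequality follows by restarting the walk at its first visit to $J$. The identity says that $S_k\le t<S_{k+1}$ for exactly one $k$.

Let $\mu<\infty$. By the identity in \eqref{eq:U}, the measure $\sum_k\Prob\{S_k^*\in\cdot\}$ has constant density $1/\mu$ on $\R_+$. Since $\xi_{k+1}$ is independent of $S_k^*$, every measurable $\phi\ge0$ satisfies
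\begin{equation}\label{eq:campbell}
\E\sum_{k\ge0}\phi(S_k^*,\xi_{k+1})=\frac1\mu\,\E\int_0^\infty\phi(y,\xi)\dd y .
\end{equation}
We also need the time reversal
\begin{equation}\label{eq:reverse}
\sum_{k\ge0}f(t-S_k^*)~\stackrel{\mathrm d}{=}~\sum_{k\ge0}f(S_k^*)\1_{\{S_k^*\le t\}} .
\end{equation}
To see it, fix $n\ge0$ and condition on $\xi_1,\ldots,\xi_n$. On the event that $S_0^*,\ldots,S_n^*$ are exactly the points in $[0,t]$, the first point has density $\mu^{-1}\overline F(x)\overline F(t-S_n-x)$ on $[0,t-S_n]$. This density is unchanged when $x$ is replaced by $t-S_n-x$, the gap between the last point and $t$. As $(\xi_n,\ldots,\xi_1)$ has the law of $(\xi_1,\ldots,\xi_n)$, the law of the configuration in $[0,t]$ is invariant under reflection.

\subsection{Domains of attraction and classical limit theorems}

We use the following standard results.
\begin{itemize}
\item[(R1)] If $F$ is non-lattice and $f$ is d.R.i., then $\E X_f(t)\to\mu^{-1}\int_0^\infty f$, with $1/\infty=0$. If $F$ is non-lattice and $\mu<\infty$, then $R(t):=S_{N(t)}-t\dto S_0^*$ \cite[Chapter XI]{Fel}.
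\item[(R2)] If $\E\xi^2<\infty$, then $U(x)\le x/\mu+L$ for $x\ge0$, where $L:=\E\xi^2/\mu^2$ \cite{Lor}.
\item[(R3)] Under (A1), (A2) or (A3), $(N(ut)-ut/\mu)/g(t)\fd W_\alpha(u)$ \cite[Section 7.3]{Whi}. Under (A4), $N(ut)/g(t)\fd W_\alpha(u)$ \cite[Corollary 3.4]{MS}. These are the stable limit theorems for $S_k$, rewritten by means of $\{N(s)\le k\}=\{S_k>s\}$.
\item[(R4)] Under (A4), $(t-S_{N(t)-1})/t$ converges in distribution to the beta law with parameters $1-\alpha$ and $\alpha$ \cite[Theorem 8.6.3]{BGT}.
\item[(R5)] Let $V_t$, $V_{t,n}$, $V^{(n)}$ and $V$ be random vectors. Suppose that $V_{t,n}\dto V^{(n)}$ as $t\to\infty$ for each $n$, that $V^{(n)}\dto V$, and that
\[
\lim_{n\to\infty}\limsup_{t\to\infty}\Prob\{|V_t-V_{t,n}|>\delta\}=0\quad\text{for all }\delta>0 .
\]
Then $V_t\dto V$ \cite[Theorem 3.2]{Bil}. The displayed condition can be checked one coordinate at a time.
\end{itemize}
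For the uniform convergence theorem, Potter's bounds and Karamata's theorem see \cite[Section 1.5]{BGT}.

Under (A1), (A2) or (A3), the function $c$ is an asymptotic inverse of $x^\alpha/\ell(x)$ and hence regularly varying with index $1/\alpha$. Further, $\E[\xi^2\1_{\{\xi\le y\}}]=O(y^{2-\alpha}\ell(y))$, by Karamata's theorem in case (A3). The same theorem then gives, as $x\to\infty$,
\begin{equation}\label{eq:Psi}
\Psi(1/x)=\frac1x\,\E\frac{\xi^2}{\xi\vee x}=\frac1x\int_x^\infty\frac{\E[\xi^2\1_{\{\xi\le y\}}]}{y^2}\dd y=O\big(x^{-\alpha}\ell(x)\big).
\end{equation}

\subsection{The first moment inequality}

In this subsection $\mu<\infty$, $F$ may be lattice, and $f:\R_+\to\R_+$ is a decreasing function with
\[
I=I(f):=\frac1\mu\int_0^\infty\Psi(f(y))\dd y<\infty .
\]
In particular, $f(y)\to0$ as $y\to\infty$.

\begin{Lemma}\label{lem:key}
The limit $Z(f)$ exists a.s., and $\mu\,\E|Z(f)|\le4I+3\sqrt I$.
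\end{Lemma}

\begin{proof}
Put $\eta_k:=f(S_k^*)\xi_{k+1}$. By \eqref{eq:campbell}, $\E\sum_k\psi(\eta_k)=I$. We have
\begin{equation}\label{eq:decomp}
\mu\sum_{k<n}f(S_k^*)-\int_0^{S_n^*}f(y)\dd y=M_n+A_n-B,
\end{equation}
where
\begin{gather*}
M_n:=\sum_{k<n}\big(\mu f(S_k^*)-\eta_k\big),\qquad B:=\int_0^{S_0^*}f(y)\dd y,\\
A_n:=\sum_{k<n}\int_0^{\xi_{k+1}}\big(f(S_k^*)-f(S_k^*+x)\big)\dd x .
\end{gather*}

The $k$th term of $M_n$ is $\E[\eta_k\,|\,S_0^*,\ldots,S_k^*]-\eta_k$. Splitting $\eta_k$ into $\eta_k\1_{\{\eta_k\le1\}}$ and $\eta_k\1_{\{\eta_k>1\}}$ splits $M_n$ into two martingales. The variances of the increments of the first sum to at most $I$. The first absolute moments of the increments of the second sum to at most $2I$. Hence $M_n$ converges a.s., and $\E|M_\infty|\le\sqrt I+2I$.

As $f$ decreases, $A_n$ increases to a limit $A_\infty$. Since $f$ vanishes at infinity, $\int_0^\infty(f(y)-f(y+x))\dd y=\int_0^xf(y)\dd y$. So \eqref{eq:campbell} and the form of the density of $S_0^*$ yield
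\[
\E A_\infty=\frac1\mu\,\E\int_0^\xi\!\int_0^xf(y)\dd y\dd x=\E B\le\frac1\mu\,\E\int_0^\xi\xi f(y)\dd y\le I+\sqrt I .
\]
In the last step we used $w\le\psi(w)+\sqrt{\psi(w)}$ with $w=\xi f(y)$, and Jensen's inequality for the probability measure $\mu^{-1}\1_{\{0<y<\xi\}}\dd y\dd\Prob$.

Finally, if $S_{n-1}^*\le t<S_n^*$, the left-hand side of \eqref{eq:decomp} differs from $\mu Z_t(f)$ by $\int_t^{S_n^*}f\le\eta_{n-1}$. This tends to $0$ a.s.\ because $\sum_k\psi(\eta_k)<\infty$ a.s. Thus $\mu Z(f)=M_\infty+A_\infty-B$, and the three estimates add up to the asserted bound.
\end{proof}

\begin{Prop}\label{prop:key}
There is a constant $C$, depending only on $F$, such that
\[
\sup_{t\ge0}\E|\Delta_f(t)|\le C\big(f(0)+I(f)+\sqrt{I(f)}\big).
\]
\end{Prop}

\begin{proof}
Fix $t$ and put $m:=\mu^{-1}\int_0^tf$. By \eqref{eq:reverse}, $X_f(t-S_0^*)-m$ has the law of $Z(f\1_{[0,t]})$, so Lemma \ref{lem:key} gives
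\[
\E|X_f(t-S_0^*)-m|\le(4I+3\sqrt I)/\mu .
\]
It remains to remove the delay. Let $0\le s\le1$. For an interval $J$, the symmetric difference of $t-J$ and $t-s-J$ is covered by two intervals of length at most $1$. Since $f=\int_0^{f(0)}\1_{\{f>v\}}\dd v$ and the sets $\{f>v\}$ are intervals, \eqref{eq:U} shows that $\E|X_f(t)-X_f(t-s)|\le2U(1)f(0)$. Therefore
\[
\E|\Delta_f(t)|\le2U(1)f(0)+\E|X_f(t-s)-m| .
\]
Now average over $s$ with respect to the law of $S_0^*$ given $S_0^*\le1$. As $S_0^*$ is independent of $X_f$, the last term becomes at most $(4I+3\sqrt I)/(\mu\Prob\{S_0^*\le1\})$.
\end{proof}

\section{Proofs of the limit theorems without scaling}

\subsection{Response functions with compact support}

\begin{Prop}\label{prop:compact}
Theorem \ref{thm:dri}(a) holds if $h$ is a.e.\ continuous and vanishes on $[a,\infty)$ for some $a>0$.
\end{Prop}

\begin{proof}
Fix $z\in\R$ and put $\varphi(t):=\E e^{\mathrm izX(t)}$, $t\in\R$. Only shots after time $t-a$ contribute to $X(t)$. Restarting the walk at the first of them shows that, for $t>a$, $X(t)$ has the law of $X(a-R')$, where $R'$ is a copy of $R(t-a)$ independent of the walk. For a fixed realization of the walk, $r\mapsto X(a-r)$ is a finite sum of a.e.\ continuous functions on $\R_+$. By (R1), $R'\dto S_0^*$, and $S_0^*$ has a density. The continuous mapping theorem, applied conditionally on the walk, and dominated convergence give
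\[
\lim_{t\to\infty}\varphi(t)=\E e^{\mathrm izX(a-S_0^*)}=\E e^{\mathrm izX^*},
\]
where the second equality is \eqref{eq:reverse}.

Next let $0<u_1<\ldots<u_n<u$, and let $\mathcal G_t$ be the $\sigma$-field generated by the walk up to the stopping time $N(u_nt)$. The variables $X(u_1t),\ldots,X(u_nt)$ are $\mathcal G_t$-measurable. Once $(u-u_n)t\ge a$, no shot in $[0,u_nt]$ contributes to $X(ut)$, and so
\[
\E\big[e^{\mathrm izX(ut)}\,\big|\,\mathcal G_t\big]=\varphi\big((u-u_n)t-R(u_nt)\big).
\]
By (R1) the argument of $\varphi$ tends to $\infty$ in probability, so the right-hand side tends to $\E e^{\mathrm izX^*}$ in $\mathcal L^1$. By induction on $n$, the joint characteristic functions converge to the required products.
\end{proof}

\subsection{General response functions}

\begin{proof}[Proof of Theorem \ref{thm:dri}]
Part (b) is (R1) applied to $|h|$. In part (a), \eqref{eq:campbell} shows that $X^*$ converges absolutely a.s. Put $h_a:=h\1_{[0,a)}$. By (R1) and \eqref{eq:campbell}, both
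\[
\limsup_{t\to\infty}\E|X(t)-X_{h_a}(t)|\qquad\text{and}\qquad\E\Big|X^*-\sum_{k\ge0}h_a(S_k^*)\Big|
\]
are at most $\mu^{-1}\int_a^\infty|h|$, which tends to $0$ as $a\to\infty$. Proposition \ref{prop:compact} and (R5) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:centered}]
Enlarge $b$ so that $h$ decreases on $[b,\infty)$. For $a\ge b$ write $h=h_a+f_a$ on $\R_+$, where $f_a(y):=h(a\vee y)$. Then $h_a$ is a.e.\ continuous and vanishes on $[a,\infty)$, while $f_a$ is nonnegative and decreasing. By \eqref{eq:cond}, $I(f_b)<\infty$. Hence $f_a\downarrow0$ as $a\to\infty$, and $I(f_a)\to0$ by dominated convergence. By Lemma \ref{lem:key}, $X_\circ^*=Z(h_a)+Z(f_a)$ exists a.s. The same lemma and Proposition \ref{prop:key} give
\[
\lim_{a\to\infty}\E|X_\circ^*-Z(h_a)|=0,\qquad\lim_{a\to\infty}\sup_{t\ge0}\E|\Delta_h(t)-\Delta_{h_a}(t)|=0 .
\]
By Proposition \ref{prop:compact}, the finite-dimensional distributions of $\Delta_{h_a}(ut)$ converge to those of independent copies of $Z(h_a)$. Thus \eqref{eq:centered} follows from (R5). Also, $\E\Delta_{h_a}(t)\to0$ by (R1), whence $\E\Delta_h(t)\to0$. This justifies the centering by $\E X(ut)$.

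Under (C1), $h$ is eventually nonnegative, being eventually decreasing and square integrable. For $1\le r\le2$ we have $\psi(x)\le x^r$ and so $\Psi(\lambda)\le\lambda^r\E\xi^r$. Hence (C1) and (C2) each imply \eqref{eq:cond}. Under (C3) the integrability condition forces $h(y)\to0$, and \eqref{eq:cond} follows from \eqref{eq:Psi}.

It remains to prove $\mathcal L^2$ convergence under (C1). Let $b\le s<t$ and $f:=h\1_{(s,t]}$. For $y\in(s,t]$ the function $x\mapsto f(y+x)$ decreases on $\R_+$. Applying (R2) to its level sets gives $\int f(y+x)\,U(\mathrm dx)\le\mu^{-1}\int_y^\infty f+Lf(y)$. Consequently,
\begin{align*}
\E\Big(\sum_kf(S_k^*)\Big)^2&\le2\,\E\sum_{j\le k}f(S_j^*)f(S_k^*)
=\frac2\mu\int_s^tf(y)\int f(y+x)\,U(\mathrm dx)\dd y\\
&\le\Big(\frac1\mu\int_s^tf(y)\dd y\Big)^2+\frac{2L}\mu\int_s^tf(y)^2\dd y .
\end{align*}
The first term on the right is the squared mean of $\sum_kf(S_k^*)$. Hence $\E(Z_t(h)-Z_s(h))^2\le2L\mu^{-1}\int_s^\infty h^2$, which tends to $0$ as $s\to\infty$.
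\end{proof}

\section{Proofs of the limit theorems with scaling}

Both proofs use the same step function. Given $u,t>0$ and $n\in\N$, put $T:=ut/n$ and
\[
h^{(n)}:=\sum_{j=1}^nh(jT)\1_{[(j-1)T,\,jT)} .
\]
Then
\[
X_{h^{(n)}}(ut)=\sum_{j=1}^nh(jT)\big(N(ut-(j-1)T)-N(ut-jT)\big),
\]
and $h(jT)/h(t)\to(ju/n)^{-\beta}$ as $t\to\infty$. By (R3), for each fixed $n$,
\begin{equation}\label{eq:step}
\frac{\Delta_{h^{(n)}}(ut)}{g(t)h(t)}\fd Y_n(u)\ \text{ if }\mu<\infty,\qquad
\frac{X_{h^{(n)}}(ut)}{g(t)h(t)}\fd Y_n(u)\ \text{ if }\mu=\infty,
\end{equation}
where
\[
Y_n(u):=\sum_{j=1}^n(ju/n)^{-\beta}\big(W_\alpha(u-(j-1)u/n)-W_\alpha(u-ju/n)\big).
\]
By (R5), two things remain to be checked for each fixed $u$. First, $Y_n(u)\to Y(u)$ in probability. Second, the normalized error made by replacing $h$ with $h^{(n)}$ vanishes in probability when $t\to\infty$ and then $n\to\infty$.

\subsection{Proof of Theorem \ref{thm:finite}}

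Below, $C$ denotes constants that do not depend on $n$, $t$ or the interval considered. Fix $\gamma\in(\beta,1/\alpha)$ and note that $c(t)h(t)\to\infty$. Choose $b$ so that $h$ is positive and decreasing on $[b,\infty)$. By \eqref{eq:U}, replacing $h$ with $h(b\vee\cdot)$ changes $\Delta_h(t)$ by a quantity bounded in $\mathcal L^1$. So we may assume that $h$ is positive and decreasing on $\R_+$.

\medskip\noindent{\sc Step 1: the limit.}
Summation by parts shows that $Y_n(u)$ is given by \eqref{eq:Y} with $W_\alpha(u-x)$ replaced by $W_\alpha(u-x_n)$, where $x_n:=(u/n)\lfloor nx/u\rfloor$. By \eqref{eq:Winc} and dominated convergence,
\[
\E|Y(u)-Y_n(u)|\le\beta\,\E|W_\alpha(1)|\int_0^u\big(x\wedge(u/n)\big)^{1/\alpha}x^{-\beta-1}\dd x\to0 .
\]

\noindent{\sc Step 2: intervals.}
Put $N_\circ(J):=N(J)-|J|/\mu$. We claim that, for all large $t$ and all intervals $J\subseteq\R_+$ with $|J|\le t$,
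\begin{equation}\label{eq:interval}
\E|N_\circ(J)|\le C+Cc(t)\big(|J|/t\big)^\gamma .
\end{equation}
The endpoints contribute at most $2$, so let $J=[s-x,s]$. Then $N_\circ(J)=c(x)\Delta_f(s)$ with $f:=\1_{[0,x]}/c(x)$. By \eqref{eq:Psi}, $I(f)=\mu^{-1}x\Psi(1/c(x))$ stays bounded as $x\to\infty$. For a suitable $x_0$, Proposition \ref{prop:key} and Potter's bound therefore give
\[
\E|N_\circ(J)|\le Cc(x)\le2Cc(t)(x/t)^\gamma,\qquad x_0\le x\le t .
\]
For $x<x_0$ the expectation is at most $U(x_0)+x_0/\mu$. This proves \eqref{eq:interval}.

\medskip\noindent{\sc Step 3: the error.}
Let $n\ge u$, so that $T\le t$. For $v>0$ put
\[
J_v:=\{y\in[0,ut]:h^{(n)}(y)\le v<h(y)\}.
\]
Both $h$ and $h^{(n)}$ decrease, and $h(y+T)\le h^{(n)}(y)\le h(y)$ for $0\le y<ut$. So $J_v$ is an interval of length at most $T$, or empty, and
\[
\Delta_h(ut)-\Delta_{h^{(n)}}(ut)=\int_0^{h(0)}N_\circ(ut-J_v)\dd v .
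\]
If $|J_v|>y$, then $y<T$ and $h(y)>v$. By Fubini's and Karamata's theorems,
\[
\int_0^{h(0)}|J_v|^\gamma\dd v\le\gamma\int_0^Ty^{\gamma-1}h(y)\dd y\sim\frac\gamma{\gamma-\beta}\,T^\gamma h(T)\quad\text{as }t\to\infty .
\]
Together with \eqref{eq:interval}, this yields
\[
\limsup_{t\to\infty}\frac{\E|\Delta_h(ut)-\Delta_{h^{(n)}}(ut)|}{g(t)h(t)}\le C\,(u/n)^{\gamma-\beta},
\]
which tends to $0$ as $n\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:infinite}}

{\sc Step 1: the limit.}
The measure $\mathrm dW_\alpha$ has no atoms and is the image of Lebesgue measure under $D_\alpha$. With $\kappa(x):=x^{-\beta}\1_{\{x>0\}}$ we thus have $Y(u)=\int_0^\infty\kappa(u-D_\alpha(s))\dd s$, and hence
\[
Y(u)^k=k\int_0^\infty\kappa(u-D_\alpha(s))\Big(\int_s^\infty\kappa(u-D_\alpha(r))\dd r\Big)^{k-1}\dd s .
\]
The measure $\int_0^\infty\Prob\{D_\alpha(s)\in\cdot\}\dd s$ has Laplace transform $z^{-\alpha}/\Gamma(1-\alpha)$, and therefore density $y^{\alpha-1}/(\Gamma(\alpha)\Gamma(1-\alpha))$. The Markov property at time $s$ gives
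\[
\E Y(u)^k=\frac k{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^u(u-y)^{-\beta}\,\E Y(u-y)^{k-1}\,y^{\alpha-1}\dd y .
\]
Formula \eqref{eq:moments} follows by induction, each step being a beta integral. In particular, $Y(u)<\infty$ a.s. Now $Y_n(u)$ is the $\mathrm dW_\alpha$-integral of a step function that is dominated by $(u-y)^{-\beta}$ and converges to it on $(0,u)$. Hence $Y_n(u)\to Y(u)$ a.s.

\medskip\noindent{\sc Step 2: the error.}
Let $0<\varepsilon<u$. If there is no shot in $(ut-\varepsilon t,ut]$, then
\[
|X(ut)-X_{h^{(n)}}(ut)|\le|h(ut)|+N(ut)\sup_{\substack{x,y\in[\varepsilon t,ut]\\|x-y|\le T}}|h(x)-h(y)| .
\]
Divide by $g(t)h(t)$ and let $t\to\infty$. The first term tends to $0$, and $N(ut)/g(t)$ is tight by (R3). By the uniform convergence theorem, the supremum divided by $h(t)$ has upper limit at most $\beta\varepsilon^{-\beta-1}u/n$. Thus, for every $\delta>0$,
\begin{multline*}
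\limsup_{n\to\infty}\limsup_{t\to\infty}\Prob\big\{|X(ut)-X_{h^{(n)}}(ut)|>\delta g(t)h(t)\big\}\\
\le\lim_{t\to\infty}\Prob\{ut-S_{N(ut)-1}<\varepsilon t\}.
\end{multline*}
By (R4) the right-hand side tends to $0$ as $\varepsilon\downarrow0$. This proves the convergence of the finite-dimensional distributions.

\medskip\noindent{\sc Step 3: moments.}
The function $gh=h/\overline F$ is locally bounded and asymptotically equivalent to a positive increasing function. This is assumed for $\beta=\alpha$. For $\beta<\alpha$ it holds because $gh$ is regularly varying with positive index \cite[Theorem 1.5.3]{BGT}. Hence
\[
K(t):=\sup_{0\le s\le t}g(s)|h(s)|=O\big(g(t)h(t)\big).
\]
Apply the inequality $(\sum_ja_j)^k\le k\sum_ja_j(\sum_{i\ge j}a_i)^{k-1}$ with $a_j:=|h(s-S_j)|$, and restart the walk at $S_j$. For $0\le s\le t$ this gives
\begin{align*}
\E X_{|h|}(s)^k&\le k\int_{[0,s]}|h(s-y)|\,\E X_{|h|}(s-y)^{k-1}\,U(\mathrm dy)\\
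&\le kK(t)\sup_{r\le t}\E X_{|h|}(r)^{k-1},
\end{align*}
where we used $|h|\le K(t)\overline F$ on $[0,t]$ and the identity in \eqref{eq:U}. By induction, $\E|X(t)|^k\le k!\,K(t)^k$. Since $gh$ is regularly varying, $K(ut)=O(g(t)h(t))$. So every moment of $|X(ut)|/(g(t)h(t))$ stays bounded as $t\to\infty$. All powers of this variable are therefore uniformly integrable, and the convergence of moments follows from the convergence in distribution. \qed

\begin{thebibliography}{99}

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1989.

\bibitem{DM} D.~J.~Daley and M.~Miyazawa, A martingale view of Blackwell's renewal theorem and its extensions to a general counting process, arXiv:1712.06278.

\bibitem{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

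\bibitem{FP} P.~J.~Fitzsimmons and J.~Pitman, Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process, \emph{Stochastic Process. Appl.} 79 (1999), 117--134.

\bibitem{Iks} A.~Iksanov, Functional limit theorems for renewal shot noise processes with increasing response functions, arXiv:1202.1950.

\bibitem{IKM} A.~Iksanov, Z.~Kabluchko and A.~Marynych, Weak convergence of renewal shot noise processes in the case of slowly varying normalization, arXiv:1507.02526.

\bibitem{IKMS} A.~Iksanov, Z.~Kabluchko, A.~Marynych and G.~Shevchenko, Fractionally integrated inverse stable subordinators, arXiv:1602.07485.

\bibitem{IMM} A.~Iksanov, A.~Marynych and M.~Meiners, Limit theorems for renewal shot noise processes with decreasing response functions, arXiv:1212.1583.

\bibitem{IMM2} A.~Iksanov, A.~Marynych and M.~Meiners, Asymptotics of random processes with immigration II: convergence to stationarity, arXiv:1311.6923.

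\bibitem{Lor} G.~Lorden, On excess over the boundary, \emph{Ann. Math. Statist.} 41 (1970), 520--527.

\bibitem{Mar} A.~Marynych, A note on convergence to stationarity of random processes with immigration, arXiv:1509.07321.

\bibitem{MS} M.~M.~Meerschaert and H.-P.~Scheffler, Limit theorems for continuous-time random walks with infinite mean waiting times, \emph{J. Appl. Probab.} 41 (2004), 623--638.

\bibitem{VM} G.~K.~Verovkin and A.~V.~Marynych, Stationary limits of shot noise processes, \emph{Theory Probab. Math. Statist.} 101 (2020), 67--83.

\bibitem{Whi} W.~Whitt, \emph{Stochastic-Process Limits}, Springer, 2002.

\end{thebibliography}

\end{document}
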